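\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Perfect matchings and Hamiltonian paths with prescribed edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. We prove the conjecture of Meszka, Pasotti and Pellegrini that a list of $p$ positive integers less than $p$ is the list of edge lengths of a perfect matching of $\IZ_{2p}$ if and only if it has an even number of even entries. We also prove Buratti's conjecture on the edge lengths of Hamiltonian paths of $\IZ_p$ for all lists with at least $\delta p$ distinct values, where $\delta>0$ is arbitrary and $p$ is large enough. No restriction on the multiplicities is needed. Consequently, Buratti's conjecture holds for all but $e^{o(p)}$ of the exponentially many lists, and for every list after changing $o(p)$ entries. The full conjecture of Buratti remains open.
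\end{abstract}

\section{Introduction}

\subsection{Background and main results}

Let $v$ be a positive integer, and let $K_v$ be the complete graph with vertex set $\IZ_v=\IZ/v\IZ$. The \emph{length} of an edge $\{x,y\}$ is the integer $d$ with $1\le d\le v/2$ and $x-y\equiv\pm d\pmod v$. By a \emph{list} we mean a finite multiset, and a subgraph of $K_v$ \emph{realizes} the list of the lengths of its edges. These notions are related to \emph{orthomorphisms}, the permutations $f$ of $\IZ_v$ whose displacements $f(x)-x$ are pairwise distinct. Hall \cite{Hal} showed in 1952 that every list of $v$ elements of $\IZ_v$ with sum zero is the list of displacements of some permutation. His theorem gives no control over the cycles of that permutation. In this paper, the displacements are prescribed up to sign, and we ask for a perfect matching or for a Hamiltonian path.

For matchings, this is known as the \emph{seating couples problem}. Preissmann and Mischler \cite{PM} proved that if $v$ is an odd prime, then every list of $(v-1)/2$ lengths is realized by a matching. For even $v$, Kohen and Sadofschi Costa \cite{KS} used Hall's theorem to deal with lengths coprime to $v$. Meszka, Pasotti and Pellegrini \cite{MPP} then studied arbitrary lengths for even $v$. Among other things, they settled lists with at most two distinct values, and they conjectured the following statement, which is our first main result.

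\begin{theorem}\label{thmMatch}
Let $p$ be an odd prime, and let $L$ be a list of $p$ positive integers less than $p$. Then $L$ is realized by a perfect matching of $K_{2p}$ if and only if the number of even entries of $L$ is even.
\end{theorem}

The problem for paths is the best known one in this area. It was posed by Buratti in 2007 and extended to composite orders by Horak and Rosa \cite{HR}.

\begin{conjecture}[Buratti]\label{conjBur}
Let $p$ be an odd prime. Every list of $p-1$ positive integers not exceeding $(p-1)/2$ is realized by a Hamiltonian path of $K_p$.
\end{conjecture}

This is known for lists with at most two distinct values \cite{DJ,HR}, for lists with values in $\{1,2,3\}$ \cite{CD}, and for $p\le37$ \cite{McP}. Many further families have been obtained by explicit constructions, see \cite{HR,OPPS} and the references there. They require a special set of values or special multiplicities, such as one dominant value, or all values but one occurring at most twice. Costa \cite{Cos} studied a weakening in which the path is replaced by a walk without short cycles. As far as we know, the conjecture has not been established for a positive proportion of all lists. We prove:

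\begin{theorem}\label{thmPath}
For each $\delta>0$, there is a $p_0$ such that Conjecture \ref{conjBur} holds for all primes $p\ge p_0$ and all lists with at least $\delta p$ distinct values.
\end{theorem}

\begin{corollary}\label{cor}
As the prime $p$ tends to infinity, the following hold.
\begin{enumerate}
\item Of the $(27/4)^{p/2+o(p)}$ lists in Conjecture \ref{conjBur}, at most $e^{o(p)}$ are not realized by a Hamiltonian path.
\item Every list in Conjecture \ref{conjBur} is realized by a Hamiltonian path after $o(p)$ of its entries are changed, uniformly in the list.
\end{enumerate}
\end{corollary}

We stress that this falls short of Conjecture \ref{conjBur} itself, since lists with $o(p)$ distinct values are only realized approximately.

A point of comparison is the work of Bors and Wang \cite{BW} on complete mappings and orthomorphisms. They sort these objects by parity. To control the parity, they construct a complete mapping that stabilizes a subgroup and then replace its restriction to that subgroup, leaving everything else untouched \cite[Lemma 2.1]{BW}. Each half of this idea has a loose analogue in one of our proofs. For Theorem \ref{thmMatch}, we sort suitable perfect matchings by a parity and show that the two classes have different sizes. For Theorem \ref{thmPath}, we construct an almost complete solution containing many small pieces that can be replaced independently of the rest. Since $\IZ_p$ has no proper nontrivial subgroups, the pieces are built from parallelograms, and replacing one changes which vertex it covers. The methods we borrow are credited in Subsection \ref{subsecKnown}.

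\subsection{Overview of the paper}

Section \ref{secPar} contains the proof of Theorem \ref{thmMatch} and is independent of the later sections.

In Section \ref{secHam}, we state two auxiliary results, Propositions \ref{propAbs} and \ref{propExt}, and derive Theorem \ref{thmPath} and Corollary \ref{cor} from them. We also prove two lemmas needed for both. Proposition \ref{propAbs} is proved in Section \ref{secRep}, where the replaceable pieces are constructed. The proof of Proposition \ref{propExt} is more technical and is given in the Appendix.

Section \ref{secCon} discusses the relation to known methods and some open problems.

\section{Parities of perfect matchings}\label{secPar}

\begin{proof}[Proof of Theorem \ref{thmMatch}]
There are $p$ even vertices. An edge of odd length covers exactly one of them, and an edge of even length covers zero or two. So a perfect matching has an odd number of edges of odd length, and hence an even number of edges of even length.

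Conversely, let $L=(d_1,\dots,d_p)$, where $d_1,\dots,d_{2k}$ are even and the other entries are odd. Identify $\IZ_{2p}$ with $\IZ_2\times\IZ_p$. Let $P$ be the permutation matrix of $x\mapsto x+1$ on $\IZ_p$, and put
\[
D_i=P^{d_i}-P^{-d_i}\quad(i<p),\qquad C=P^{d_p}+P^{-d_p}.
\]
With $E_{ab}$ denoting the $2\times2$ matrix units, define
\[
A_i=\begin{cases}
E_{11}\otimes D_i,&\text{if }1\le i\le k,\\
E_{22}\otimes D_i,&\text{if }k<i\le2k,\\
(E_{12}+E_{21})\otimes D_i,&\text{if }2k<i<p,\\
(E_{12}-E_{21})\otimes C,&\text{if }i=p.
\end{cases}
\]
Each $A_i$ is skew-symmetric. Its nonzero entries are $\pm1$, and they occur only at edges of length $d_i$. Let $\kappa$ be the coefficient of $t_1\cdots t_p$ in the Pfaffian $\Pf(\sum_it_iA_i)$. Then $\kappa$ is a sum of signs, one for each perfect matching $(e_1,\dots,e_p)$ with $e_i$ in the support of $A_i$ for all $i$. All of these matchings realize $L$, so it suffices to show that $\kappa\ne0$.

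Put $J=(E_{12}-E_{21})\otimes I_p$ and $B_i=J^{-1}A_i$. Since the Pfaffian is homogeneous of degree $p$, the number $\kappa$ is also the coefficient of $t_1\cdots t_p$ in
\[
\Pf\Big(J+\sum_it_iA_i\Big)=\pm\exp\Big(\sum_{n\ge1}\frac{(-1)^{n-1}}{2n}\tr\Big(\Big(\sum_it_iB_i\Big)^n\Big)\Big).
\]
This identity of formal power series follows from $\Pf^2=\det$ and $\det J=1$. It gives
\begin{equation}\label{eqPart}
\kappa=\pm\sum_{\Pi}\prod_{I\in\Pi}c(I),\qquad
c(I)=\frac{(-1)^{|I|-1}}2\sum\tr(B_{i_1}\cdots B_{i_{|I|}}),
\end{equation}
where $\Pi$ runs over the set partitions of $\{1,\dots,p\}$ and the last sum is over the cyclic orderings of $I$.

We have $B_p=I_2\otimes C$. For $i<p$, we have $B_i=N_i\otimes D_i$, where $N_i$ is $E_{21}$, $-E_{12}$ or $E_{22}-E_{11}$ in the first three cases above, respectively. The trace of an integral $p\times p$ circulant matrix is divisible by $p$. Hence every $c(I)$ lies in $p\IZ[\frac12]$, and modulo $p^2$, only the partition with one block contributes to (\ref{eqPart}). Thus
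\begin{equation}\label{eqKappa}
2\kappa\equiv\pm\tau\cdot\tr(CD_1\cdots D_{p-1})\pmod{p^2},
\end{equation}
where $\tau$ is the sum of $\tr(N_{i_1}\cdots N_{i_{p-1}})$ over all orderings of $\{1,\dots,p-1\}$.

The matrix $N=xE_{21}-yE_{12}+z(E_{22}-E_{11})$ satisfies $N^2=(z^2-xy)I_2$, so that $\tr(N^{p-1})=2(z^2-xy)^{(p-1)/2}$. Extracting the coefficient of $x^ky^kz^{p-1-2k}$, we find
\[
\tau=2(-1)^k\binom{(p-1)/2}{k}(k!)^2(p-1-2k)!,
\]
which is not divisible by $p$.

Finally, consider the ring $\IF_p[X]/(X^p-1)$. In it, $(X-1)^p=0$ and $X^d-X^{-d}\equiv2d(X-1)$ modulo $(X-1)^2$. Therefore
\[
(X^{d_p}+X^{-d_p})\prod_{i<p}(X^{d_i}-X^{-d_i})=2^pd_1\cdots d_{p-1}(X-1)^{p-1}.
\]
As $(X-1)^{p-1}=1+X+\dots+X^{p-1}$, the trace in (\ref{eqKappa}) is congruent to $p\cdot2^pd_1\cdots d_{p-1}$ modulo $p^2$. No $d_i$ is divisible by $p$, so $\kappa\not\equiv0\pmod{p^2}$.
\end{proof}

\section{Hamiltonian paths}\label{secHam}

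From now on, $p$ is a prime that is large in terms of all constants, and $L$ is a list as in Conjecture \ref{conjBur} with at least $\delta p$ distinct values. We regard the $p-1$ entries of $L$ as distinguishable, and write $d(e)$ for the value of the entry $e$. If $S$ is a set of entries with distinct values, we put $\pm S=\{\pm d(e):e\in S\}\subseteq\IZ_p$. Each element of $\pm S$ determines an entry of $S$.

A graph on $\IZ_p$ is \emph{labelled} if its edges carry distinct entries of $L$, an edge with label $e$ having length $d(e)$. A \emph{labelled forest} is a labelled graph with vertex set $\IZ_p$ whose components are paths, possibly single vertices. A labelled forest with $j$ components leaves exactly $j-1$ entries unused. Extensions of labelled forests are required to keep the existing labels.

\begin{proposition}\label{propAbs}
For all $\delta,\sigma>0$, there is an $\varepsilon>0$ such that for large $p$, there is a labelled forest $A$ with at most $\sigma p$ edges and the following property. If $A$ extends to a labelled forest with at most $\varepsilon p$ components, then $L$ is realized by a Hamiltonian path.
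\end{proposition}

\begin{proposition}\label{propExt}
For each $\delta>0$, there is a $\sigma>0$ such that for each $\varepsilon>0$ and large $p$, every labelled forest with at most $\sigma p$ edges extends to one with at most $\varepsilon p$ components.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmPath} and Corollary \ref{cor}, assuming both propositions]
For the theorem, take $\sigma$ from Proposition \ref{propExt}, then take $\varepsilon$ and $A$ from Proposition \ref{propAbs}, and extend $A$.

With $n=(p-1)/2$, the number of lists is $\binom{3n-1}{2n}=(27/4)^{p/2+o(p)}$. The number of those with fewer than $\delta p$ distinct values is
\[
\sum_{1\le j<\delta p}\binom nj\binom{p-2}{j-1}\le e^{O(\delta\log(1/\delta))p}.
\]
Moreover, for $\delta<1/3$, any list acquires $\delta p$ distinct values when $\lceil\delta p\rceil$ entries are changed suitably. Since $\delta$ is arbitrary, both parts of the corollary follow.
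\end{proof}

For $B\subseteq\IZ_p$ and $t\in\IZ_p$, a \emph{$(B,n,t)$-bridge} is a uniformly random tuple $(s_1,\dots,s_n)\in B^n$ with sum $t$.

\begin{lemma}\label{lemBridge}
For each $\alpha\in(0,1]$, there is an integer $\ell(\alpha)\ge3$ such that the following holds for large $p$. Let $|B|\ge\alpha p$, $n\ge\ell(\alpha)$ and $t\in\IZ_p$.
\begin{enumerate}
\item At least $|B|^n/(2p)$ tuples in $B^n$ have sum $t$.
\item Suppose that within some event, $j+1$ specified coordinates of the $(B,n,t)$-bridge are determined by the others. Then the event has probability at most $2\alpha^{-j-1}p^{-j}$. In particular, this bounds the probability that $j$ linear forms take prescribed values, provided that they and $s_1+\dots+s_n$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi(\xi)=|B|^{-1}\sum_{b\in B}e^{2\pi i\xi b/p}$. For $\xi\ne0$, the summands are distinct $p$-th roots of unity. At most $\alpha p/3+1\le|B|/2$ of them lie within the angle $\pi\alpha/3$ of any given direction. Hence $|\varphi(\xi)|\le\theta$, where $\theta=(1+\cos(\pi\alpha/3))/2<1$. By Parseval's identity, $\sum_\xi|\varphi(\xi)|^2\le1/\alpha$. Fourier inversion now shows that at least $|B|^np^{-1}(1-\theta^{n-2}/\alpha)$ tuples have sum $t$, which gives (1). The event in (2) contains at most $|B|^{n-j-1}$ tuples, so (2) follows.
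\end{proof}

We will use McDiarmid's inequality \cite{McD}: if a function of independent random variables changes by at most $c_i$ when the $i$-th variable is changed, then it deviates from its mean by at least $t$ with probability at most $2\exp(-2t^2/\sum_ic_i^2)$. A \emph{$\lambda$-random} subset of $\IZ_p$ contains each element independently with probability $\lambda$.

\begin{lemma}\label{lemRand}
Let $Q$ be a random subset of $\IZ_p$ with $|Q|\le q$ and $\Pr(z\in Q)\le K/p$ for all $z$. Let $R$ be $\lambda$-random and independent of $Q$, where $\lambda\ge\beta>0$. With probability at least $1-2\exp(-\beta^{2q}p/(2K^2))$, the set $R$ satisfies $\Pr_Q(Q\subseteq R)\ge\beta^q/2$.
\end{lemma}

\begin{proof}
The function $R\mapsto\Pr_Q(Q\subseteq R)$ has mean at least $\beta^q$, and it changes by at most $K/p$ when one element is added or removed.
\end{proof}

\section{Replaceable pieces}\label{secRep}

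In this section, we prove Proposition \ref{propAbs}. Fix a set $S$ of at least $\delta p$ entries with distinct values.

Let $x_1,\dots,x_k$ be vertices, not necessarily distinct. A \emph{selector} for them is a sequence $F_1,\dots,F_k$ of labelled graphs, its \emph{states}, such that:
\begin{itemize}
\item each state is a union of vertex-disjoint paths;
\item all states use the same set of labels, and their paths have the same pairs of ends;
\item $F_i$ has vertex set $V\cup\{x_i\}$, where the set $V$ of \emph{private vertices} is independent of $i$, contains all the ends, and contains none of $x_1,\dots,x_k$.
\end{itemize}
So the state of a selector inside a larger graph can be changed without affecting how that graph is connected or which labels it uses.

\begin{lemma}\label{lemSel}
There are $C,\eta>0$, depending only on $\delta$, with the following property. Suppose that at most $\eta p$ vertices and at most $\eta p$ entries are forbidden. Then any $100$ vertices have a selector with at most $C$ private vertices, whose private vertices and labels are not forbidden.
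\end{lemma}

\begin{proof}
We first construct a selector for two distinct vertices $x,y$, which we call a \emph{wire}, allowing $2\eta p$ forbidden vertices and as many forbidden entries. Let $\ell=\ell(\delta)$, take a $(\pm S,2\ell,y-x)$-bridge, and put
\[
z_i=x+s_1+\dots+s_{2i},\qquad u_i=z_{i-1}+s_{2i-1},\qquad v_i=z_{i-1}+s_{2i}.
\]
Then $z_0=x$ and $z_\ell=y$. The paths $u_iz_{i-1}v_i$ and $u_iz_iv_i$ can both be labelled with the entries of $s_{2i-1}$ and $s_{2i}$. Taking the former for all $i=1,\dots,\ell$ gives the state containing $x$, and taking the latter gives the state containing $y$.

We need the vertices and the $2\ell$ entries to be distinct, and the private vertices and entries not to be forbidden. Each possible failure says that a linear form whose coefficients are not all equal takes a given value. By Lemma \ref{lemBridge}, the total probability of failure is $O_\delta(\eta+1/p)$. So a wire exists if $\eta$ is small.

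Now let $k=100$. Choose $w\in\IZ_p$ and $a_1,\dots,a_k\in\pm S$ independently and uniformly. Reading the indices of the $a_i$ modulo $k$, put
\[
w'=w+a_1+\dots+a_k,\qquad y_{i,j}=w+a_i+\dots+a_{i+j-1}\quad(1\le i\le k,\ 1\le j<k).
\]
With probability $1-O_\delta(\eta+1/p)$, these vertices are distinct, not forbidden and different from all $x_i$, and the entries of the $a_i$ are distinct and not forbidden. Fix such a choice. The $k$ paths $P_i=wy_{i,1}\cdots y_{i,k-1}w'$ have the same ends and the same labels. Using new private vertices and labels each time, construct
\begin{itemize}
\item a wire for $y_{h,1},x_h$, for each $h\le k$, and
\item a wire for $y_{h,j},y_{h+1,j}$, for each $h<k$ and $2\le j<k$.
\end{itemize}
The state $F_i$ consists of $P_i$ and all the wires, set as follows. A wire of the first kind contains $x_i$ if $h=i$, and $y_{h,1}$ otherwise. A wire of the second kind contains $y_{h,j}$ if $h<i$, and $y_{h+1,j}$ otherwise. Then every $y_{h,j}$ is covered exactly once, as required.
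\end{proof}

The selectors are arranged according to the following result.

\begin{lemma}[{Montgomery \cite[Lemma 10.7]{Mon}}]\label{lemMon}
For every large $m$, there is a bipartite graph of maximum degree at most $100$, with classes $X$ and $Y\sqcup Z$ where $|X|=3m$ and $|Y|=|Z|=2m$, such that for each $Z'\subseteq Z$ of size $m$, there is a perfect matching between $X$ and $Y\cup Z'$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propAbs}]
Let $\rho>0$ be small in terms of $\delta$ and $\sigma$, and let $\varepsilon>0$ be small in terms of $\rho$. Put $u=\lfloor\rho p\rfloor$ and $m=4u$.

\medskip\noindent\emph{Step 1: units.}
We choose $u$ quadruples $(a_1,a_2,a_3,a_4)\in(\pm S)^4$ with $a_1+a_2=a_3+a_4$, called \emph{units}, such that:
\begin{itemize}
\item their $4u$ entries are distinct;
\item for all $1\le i\le j\le4$, the sum $a_i+\dots+a_j$ takes distinct nonzero values on the $u$ units.
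\end{itemize}
This can be done greedily. By the Cauchy--Schwarz inequality, the equation has at least $\delta^4p^3$ solutions. At each step, there are $O(\rho p)$ excluded values of linear forms that are nonzero on the hyperplane $a_1+a_2=a_3+a_4$, and each of them rules out at most $p^2$ solutions.

\medskip\noindent\emph{Step 2: connectors.}
Let $B$ be the set of the sums $a_1+a_2$ of the units, and let $n=\ell(\rho/2)$. For $x\ne y$, a $(B,n,(y-x)/2)$-bridge determines a sequence of $n$ units. Start at $x$ and take the steps $a_1,a_2,a_3,a_4$ of each of these units in turn. This is a random walk with $4n$ steps from $x$ to $y$, the \emph{connector}.

We claim that the sum of a given nonempty proper block of consecutive steps takes each value with probability $O_\rho(1/p)$. Suppose that the block meets the $i$-th unit and misses the $j$-th. Given the other units, its sum determines the $i$-th unit by Step 1, and then the total sum determines the $j$-th. So Lemma \ref{lemBridge} applies. If the block meets all the units, we apply the same argument to its complement. This consists of an initial segment of the first unit and a final segment of the last, so it misses the second unit. The claim follows.

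Thus each inner vertex of the connector takes each value with probability $O_\rho(1/p)$, and by Lemma \ref{lemBridge}, so does each of its units. Also, with probability $1-O_\rho(1/p)$, the connector is a path with $n$ distinct units.

Apply Lemma \ref{lemRand} to a $\rho$-random set, with $Q$ either the set of inner vertices of a connector or a uniformly random pair $\{z,z+d\}$. The random set has at most $m$ elements with probability $1-o(1)$. After a union bound and an enlargement, we obtain a set $R$ of size $m$ such that:
\begin{itemize}
\item[(R1)] for all $x\ne y$, the connector from $x$ to $y$ has all its inner vertices in $R$ with probability at least $\rho^{4n}/2$;
\item[(R2)] for each $d\ne0$, at least $\rho^2p/2$ elements $z$ satisfy $z,z+d\in R$.
\end{itemize}

\medskip\noindent\emph{Step 3: the forest $A$.}
For each unit, choose $b\in\pm S$ with a new entry, and a path with steps
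\[
a_1,\ a_2,\ b,\ -a_3,\ -a_4.
\]
We call it the \emph{detour} of the unit. Up to translation, its vertices are $0$, $a_1$, $a_1+a_2$, $b+a_1+a_2$, $b+a_4$ and $b$, which are distinct for all but at most nine values of $b$. We translate the detours so that they are disjoint from each other and from $R$. Any detour can be \emph{shortened} to the single edge of step $b$ between its ends. This releases the four entries of the unit and four vertices.

Let $D$ be the set of the $m$ inner vertices of the detours. Put $Z=R\cup D$, and let $Y$ be a set of $2m$ new vertices. Take the graph from Lemma \ref{lemMon} on these sets. For each vertex of $X$, use Lemma \ref{lemSel} to construct a selector for its neighbours, repeated if necessary, with new private vertices and new labels. Altogether, $O_\delta(\rho p)$ vertices and entries are involved, which is less than $\min\{\eta,\sigma\}p$.

For each $Z'\subseteq Z$ of size $m$, the selectors can now be set so that they cover each of their private vertices and each vertex of $Y\cup Z'$ exactly once, and nothing else. Let $A$ consist of the detours and of the selectors, set for $Z'=R$.

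\medskip\noindent\emph{Step 4: completion.}
Suppose that $F$ extends $A$ and has $j\le\varepsilon p$ components. No component has an end in $R$, since the vertices of $R$ have degree $2$ in $A$. By (R2), we can place the $j-1$ unused entries on disjoint edges inside $R$.

We join these edges and the components of $F$ into a single walk, by means of $2j-2$ connectors chosen one at a time. Each is required to be a path, to have distinct units that no earlier connector has used, and to have its inner vertices among those vertices of $R$ that have not yet been used in this step. By (R1) and Step 2, a connector meets these requirements with probability at least $\rho^{4n}/2-O_\rho(\varepsilon+1/p)>0$.

Let $U$ be the set of vertices of $R$ used for the new edges and connectors. Then
\[
|U|=2(j-1)+(2j-2)(4n-1)=4n(2j-2).
\]
Shorten the detours of the $n(2j-2)$ units used by the connectors, and let $D'\subseteq D$ be the set of vertices released. Then $|D'|=|U|$, and the walk uses every entry of $L$ exactly once. It visits the vertices of $U$ twice, those of $D'$ never, and all others once. Finally, reset the selectors for $Z'=(R\setminus U)\cup D'$. This replaces subpaths of the walk by paths with the same ends, and it preserves the set of labels. The result visits every vertex exactly once, so it is a Hamiltonian path realizing $L$.
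\end{proof}

\section{Concluding remarks}\label{secCon}

\subsection{Relation to known methods}\label{subsecKnown}

Zabokritskiy \cite{Zab} recently proved the Balister--Gy\H{o}ri--Schelp conjecture on pairings of $\IF_2^n$ by determining the $2$-adic valuation of a coefficient of a Pfaffian. Earlier, Thomas \cite{Tho} used valuations to rule out cancellation in circulant determinants of prime power order. The proof in Section \ref{secPar} is of the same kind. What is specific to it is the choice of the $A_i$, which produces exactly $p-1$ factors $X^d-X^{-d}$.

Proposition \ref{propAbs} is an instance of the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, in the distributive form due to Montgomery \cite{Mon}. M\"uyesser and Pokrovskiy \cite{MP} developed this method for complete mappings and sequencings. Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser \cite{BBKMM} used absorption to order large subsets of groups so that the partial sums are distinct. In those path problems, the steps are distinct. Here, one length may account for most of the list, and the path must still visit every vertex.

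In the Appendix, the correction of weights follows the idea of regularity boosting of Glock, K\"uhn, Lo and Osthus \cite{GKLO}. Dilating a few residues so that they become small is the familiar rectification argument, used for a related problem by Kravitz \cite{Kra}.

\subsection{Open problems}

Our pieces have bounded size because boundedly many steps from $\pm S$ reach all of $\IZ_p$. This is no longer true for sparse lists.

\begin{question}
Let $\varepsilon>0$. Does Conjecture \ref{conjBur} hold for large $p$ whenever no value occurs more than $p^{1-\varepsilon}$ times?
\end{question}

For composite $v$, a list realized by a Hamiltonian path of $K_v$ contains at most $v-d$ multiples of each divisor $d$ of $v$. The conjecture of Horak and Rosa asserts the converse. Lemma \ref{lemBridge} can fail in this setting, because of subgroups of small index.

\begin{question}
Does the conjecture of Horak and Rosa hold for large $v$ and all lists with at least $\delta v$ distinct values?
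\end{question}

\section*{Appendix: Small labelled forests extend to forests with few components}

In a hypergraph with weighted edges, the \emph{load} of a vertex, or of a pair of distinct vertices, is the total weight of the edges containing it. A \emph{fractional matching} is a nonnegative weighting in which all vertices have load at most $1$. We use the following form of the theorem of Frankl, R\"odl and Pippenger.

\begin{theorem*}[Kahn \cite{Kah}]
For each $\varepsilon>0$, there is a $\mu>0$ with the following property. If a $3$-uniform hypergraph has a fractional matching of total weight $M$ in which all pairs have load at most $\mu$, then it has a matching with at least $(1-\varepsilon)M$ edges.
\end{theorem*}

\begin{proof}[Proof of Proposition \ref{propExt}]
Constants implied by $O(\cdot)$ depend only on $\delta$, and $o(\cdot)$ refers to $p\to\infty$ with all other parameters fixed. Let $\sigma$ be small in terms of $\delta$. We may assume that $\varepsilon<1$. Put $T=\lceil10/\varepsilon\rceil$, and let $\gamma>0$ be small in terms of $\delta$, $\sigma$ and $\varepsilon$.

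Let $A$ be the given forest and $W$ its set of non-isolated vertices, so that $|W|\le2\sigma p$. Call a value \emph{heavy} if it occurs more than $\gamma p$ times in $L$, and \emph{light} otherwise. Let $a_1,\dots,a_k$ be the heavy values, where $k\le1/\gamma$. Let $h_i$ be the number of entries of value $a_i$ not used by $A$, and put $h=\sum_ih_i$. Let $\mathcal L$ be the set of unused entries with light values, and put $N=|\mathcal L|$. Then $\mathcal L$ contains a set $S$ of at least $\delta p/2$ entries with distinct values. Define
\[
\lambda=1-\frac{h}{(1-5\sigma)p}.
\]
We have $\delta/4\le\lambda\le1$ and $N=\lambda p+O(\sigma p)$.

\medskip\noindent\emph{Step 1: the heavy values.}
Suppose first that $h>0$. Multiplying all vertices and lengths by a nonzero residue does not change the problem. By Dirichlet's theorem on simultaneous approximation, we may therefore assume that $a_i=o(p)$ for all $i$.

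Put $n_i=\lfloor(1-5\sigma)ph_i/h\rfloor$. An interval $I\subseteq\{0,\dots,p-1\}$ contains at least $|I|-a_i-2|I\cap W|$ pairs of integers $\{x,x+a_i\}$ that avoid $W$. Choose consecutive intervals $I_1,\dots,I_k$, each as short as possible subject to $I_i$ containing $n_i$ such pairs. There is room for them, since $\sum_i(n_i+a_i)+2|W|<p$. We call these pairs, directed as $x\to x+a_i$, the \emph{candidates}. They form disjoint directed paths. Choose a permutation $\pi$ of $\IZ_p$ that maps the tail of each candidate to its head. All but $O(\sigma p)$ vertices are such tails. If $h=0$, there are no candidates, and we take $\pi$ to be the identity.

Let $X$ be a $\lambda$-random set, to be fixed in Step 2, and put $Y=\pi(X)$. With probability $1-o(1)$, for every $i$, the number of candidates of length $a_i$ with tail outside $X$ is $h_i+o(p)$. Add these candidates to $A$, omitting $o(p)$ of them so that enough labels are available. This gives a labelled forest $F$ with $o(p)$ unused heavy entries.

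Direct the paths of $A$ arbitrarily. Let $X^*$ and $Y^*$ be the sets of last and of first vertices, respectively, of the components of $F$. Then
\[
X\setminus W\subseteq X^*,\qquad Y\setminus W\subseteq Y^*,\qquad N<|X^*|=|Y^*|=N+o(p).
\]
Let $\mathcal H$ be the $3$-partite hypergraph on disjoint copies of $X^*$, $Y^*$ and $\mathcal L$ whose edges are the triples $(x,y,e)$ with $y-x=\pm d(e)$.

\medskip\noindent\emph{Step 2: the choice of $X$.}
Let $\ell=\ell(\delta)$. For $x,y\in\IZ_p$ and $e\in\mathcal L$, take a $(\pm S,2\ell,(y-x-d(e))/2)$-bridge. Let $x=z_0,z_1,\dots,z_{4\ell+1}=y$ be the walk with steps
\begin{equation}\label{eqWalk}
s_1,\dots,s_\ell,\ s_\ell,\dots,s_1,\ d(e),\ s_{\ell+1},\dots,s_{2\ell},\ s_{2\ell},\dots,s_{\ell+1}.
\end{equation}
Each inner vertex is an affine function of the bridge whose coefficients are not all equal. By Lemma \ref{lemBridge}, it takes each value with probability $O(1/p)$. We claim that with positive probability, $X$ satisfies the following in addition to the requirement of Step 1.
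\begin{itemize}
\item[(a)] For all $x,y,e$, the walk has all its even-indexed inner vertices in $X$ and all its odd-indexed inner vertices in $Y$ with probability at least $(\delta/4)^{4\ell}/2$.
\item[(b)] For each $e\in\mathcal L$, the number of $(x,y)\in X\times Y$ with $y-x=\pm d(e)$ is $2\lambda^2p+O(\sigma p)$.
\item[(c)] For all $z$ outside a set $W'$ of at most $\sigma p$ vertices, the number of pairs $(y,e)\in Y\times\mathcal L$ with $y-z=\pm d(e)$ is at most $2\lambda N+\sigma p$, and the same holds with $X$ in place of $Y$.
\end{itemize}
Property (a) holds with probability $1-o(1)$ by Lemma \ref{lemRand} and a union bound. Here $Q$ consists of the even-indexed inner vertices and the preimages under $\pi$ of the odd-indexed ones.

For (b), the events $x\in X$ and $y\in Y$ are independent unless $y=\pi(x)$. As $d(e)$ is light, this exception concerns $O(\sigma p)$ of the pairs in question. So (b) holds with probability $1-o(1)$ by McDiarmid's inequality.

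Each count in (c) has mean $2\lambda N$ and variance at most $2N\cdot\gamma p\le2\gamma p^2$. By the inequalities of Chebyshev and Markov, (c) fails with probability at most $4\gamma/\sigma^3<1/2$. This proves the claim, and we fix $X$ accordingly.

\medskip\noindent\emph{Step 3: a fractional matching of total weight $N$.}
Put $X_0=X\setminus(W\cup W')$ and $Y_0=Y\setminus(W\cup W')$. Give each edge of $\mathcal H$ with $x\in X_0$ and $y\in Y_0$ the weight $1/(2\lambda^2p)$, and all other edges the weight $0$. By (b) and (c), all vertex loads are at most $1+O(\sigma)$. By (b), the total weight is at least $N-O(\sigma p)$, because each of the $O(\sigma p)$ vertices removed from $X$ or $Y$ lies in at most $2N$ triples. Scaling by a factor $1-O(\sigma)$ gives a fractional matching $w_0$ of total weight $N-\Delta$, where $0\le\Delta=O(\sigma p)$. Its nonzero weights are at least $1/(4p)$ and are $O(1/p)$.

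For $(x,y,e)\in X^*\times Y^*\times\mathcal L$, condition the walk (\ref{eqWalk}) on its even-indexed inner vertices lying in $X_0$ and its odd-indexed inner vertices lying in $Y_0$. By (a), this event has probability at least
\[
(\delta/4)^{4\ell}/2-O(\sigma)\ge(\delta/4)^{4\ell}/4.
\]
So conditioning increases probabilities by a factor $O(1)$. Each step, together with its entry, is now an edge of $\mathcal H$. Give the $j$-th step the sign $(-1)^{j-1}$, and let $g_{x,y,e}$ be the expected signed sum of these edges. The two steps at an inner vertex have opposite signs, and so do the two occurrences of each $s_i$. Hence $g_{x,y,e}$ has load $1$ at each of $x$, $y$ and $e$, and load $0$ at all other vertices of $\mathcal H$.

For a vertex $a$ of $\mathcal H$, let $f(a)$ be $1$ minus its load under $w_0$. The sum of $f$ over $\mathcal L$ is $\Delta$, and its sums over $X^*$ and over $Y^*$ have a common value $\Delta'>\Delta$. Put
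\begin{equation}\label{eqW}
w=w_0+\sum_{x,y,e}\frac{f(x)f(y)f(e)}{(\Delta')^2}\,g_{x,y,e}.
\end{equation}
Under $w$, every entry has load $1$, and every other vertex has load at most $1$. The coefficients in (\ref{eqW}) sum to $\Delta$, and those with one of $x,y,e$ fixed sum to at most $1$. We bound the contribution of each step of (\ref{eqWalk}) to the weight of a given edge of $\mathcal H$.
\begin{itemize}
\item The first, middle and last steps have positive sign. The given edge determines $x$, $e$ or $y$, respectively, and the value of an inner vertex. So these steps contribute $O(1/p)$.
\item Let the step be any other occurrence of some $s_i$. The given edge determines $s_i$ and the starting vertex of the step. In the expression for that vertex, the coefficients of the $s_j$ with $j\ne i$ are not all equal. Indeed, before the middle step, one of them is $0$ and another is $1$ or $2$. After it, one of them is $2$ and another is $0$ or $1$. By Lemma \ref{lemBridge}, the probability of obtaining the given edge is $O(1/p^2)$. So these steps contribute $O(\Delta/p^2)=O(\sigma/p)$ in absolute value.
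\end{itemize}
Every step with negative sign joins two inner vertices, so its edge has $w_0$-weight at least $1/(4p)$. As $\sigma$ is small, we conclude that $w\ge0$. Thus $w$ is a fractional matching of total weight $N$ with all weights $O(1/p)$. Since the entries in $\mathcal L$ have light values, every pair has load $O(\gamma)$.

\medskip\noindent\emph{Step 4: avoiding cycles.}
Give each component of $F$ an independent, uniformly random \emph{level} in $\{1,\dots,T\}$. Put $w'(x,y,e)=Tw(x,y,e)$ if the level of $y$ exceeds that of $x$ by exactly one, and $w'(x,y,e)=0$ otherwise. The edges with $x$ and $y$ in the same component have total $w$-weight $O(\gamma p)$. So the expected total weight of $w'$ is at least $N-p/T-O(\gamma p)$.

Given the level of $x\in X^*$, its load under $w'$ is a sum of independent terms, with mean at most $1$ and variance $O(T\gamma)$. The same holds for $y\in Y^*$. The load of an entry has mean at most $1$. It changes by $O(T/p)$ when one level is changed, so its variance is $O(T^2/p)$. Hence the expected sum of the amounts by which vertex loads exceed $1$ is $O(\sqrt{T\gamma}\,p)$.

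We can remove these excesses by lowering weights, losing at most their sum. So for some choice of levels, there is a fractional matching $w''\le w'$ of total weight at least
\[
N-p/T-O(\sqrt{T\gamma}\,p)\ge N-\varepsilon p/5,
\]
in which all pairs have load $O(T\gamma)$. Since $\gamma$ is small, Kahn's theorem gives a matching with at least $N-2\varepsilon p/5$ edges in the support of $w''$.

For each edge $(x,y,e)$ of this matching, add $x\to y$ to $F$ with label $e$. The new edges join last vertices of components to first vertices, and they increase the level, so no cycle arises. The result is a labelled forest extending $A$ with at most $2\varepsilon p/5+o(p)\le\varepsilon p$ components.
\end{proof}

\end{document}
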